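\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ls}{\mathsf L}
\newcommand{\ks}{\mathsf k}
\newcommand{\rs}{\mathsf r}
\newcommand{\w}{\mathsf w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Class groups of given exponent and large rank]{Sets of lengths determine finite abelian groups of given exponent and large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$, such as the ring of integers of a number field with class group $G$. The Characterization Conjecture asserts that, with four small exceptions, $G$ can be recovered from the system of sets of lengths of $H$. We prove that, for each $n$, the conjecture holds for all but finitely many groups of exponent $n$. No assumption is made on the invariant factors of $G$, on its Davenport constant, or on the group with which $G$ is compared.
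\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $H$ be an atomic monoid. For $a\in H$, the set of lengths $\Ls(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms, and these sets form the system $\mathcal L(H)$. If $H$ is a transfer Krull monoid over an abelian group $G$, then $\mathcal L(H)$ equals the system $\mathcal L(G)$ of the monoid $\mathcal B(G)$ of zero-sum sequences over $G$. This applies to every Krull monoid with class group $G$ and prime divisors in all classes. Narkiewicz asked for an arithmetical description of the class group, and the following conjecture is the present form of his question (see \cite{Ge} and \cite[Section 7.3]{GHK}). Here $\mathsf D(G)$ is the Davenport constant.

\begin{conjecture}\label{conj}
If $G$ and $G'$ are finite abelian groups with $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$, then $G\cong G'$.
\end{conjecture}

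The conjecture is known for groups of rank at most two \cite{GS} and for some special families (see \cite[Section 6]{Ge}). For the groups $C_n^r$, small ranks were treated in \cite{GZ,Zh1}. Zhong \cite{Zh2} then introduced refined elasticities and settled the case $r\le n-3$ as well as the case where $r\ge n-1$ and $n$ is a prime power. He recently completed the proof for all groups $C_n^r$ \cite{Zh3}.

These groups are described by two parameters. An arbitrary group of exponent $n$ has one parameter for each prime power dividing $n$. Some of them may be huge while others equal $1$, and the large summands can imitate the sets of lengths of the small ones. We show that all parameters are nevertheless determined as soon as the rank is large.

\begin{theorem}\label{main}
For every $n\ge2$ there is an $r_0(n)\in\N$ with the following property. Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$, and suppose that $\exp(G)=n$ and $\rs(G)\ge r_0(n)$. If $\mathcal L(H)=\mathcal L(H')$, then $G\cong G'$.
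\end{theorem}

Thus Conjecture \ref{conj} has at most finitely many exceptions of each exponent.

We work with the initial and final parts of long sets of lengths. Section \ref{s2} contains the background. In Section \ref{s3} we bound the cross number of an atom whose powers have few lengths, and we describe the nearly extremal atoms. In Section \ref{s4} we bound $\exp(G')$ and recover the ranks which are large. The remaining summands are recovered in Section \ref{s5}, by encoding their zero-sum relations in a set of lengths. The atoms $U_H$ below and the argument of Lemma \ref{order} come from \cite[Lemma 3.7]{Zh2}. The ideas of multiplying an atom by pure powers and of passing to an auxiliary extension group appear, for minimal distance $\rs(G)-1$, in \cite[Section 3]{Zh3}. We also adapt arguments of Olson \cite{Ol}, Ward \cite{Wa}, and Delsarte \cite{De}.

From now on only the monoids $\mathcal B(G)$ occur, and $H$ denotes a group.

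\section{Background on zero-sum sequences and sets of lengths}\label{s2}

We use the notation of \cite{GHK}. In Sections \ref{s2} and \ref{s3}, $G$ is a finite abelian group of rank $r\ge1$ with $nG=0$. The letter $q$ denotes a power $q>1$ of a prime $p$, and $q\,\|\,m$ means that $q\mid m$ and $pq\nmid m$. Let $\rs_q(G)$ be the largest $s$ such that $C_q^s$ embeds in $G$, and set
\[
\rs^*(G)=\sum_p\rs_p(G),\qquad \ks^*(G)=\sum_q\frac{p-1}q\rs_q(G),\qquad \ks_t^*(G)=\sum_{\rs_q(G)>t}\frac{p-1}q\rs_q(G).
\]
Thus $\ks^*(\bigoplus C_{q_i})=\sum(1-1/q_i)$. If $m_t(G)$ is the least common multiple of all $q$ with $\rs_q(G)>t$, then $\ks_t^*(G)=\ks^*(G[m_t(G)])$, where $G[m]=\{g\mid mg=0\}$. We write $\{x\}$ for the fractional part of $x$. A set of numbers is \emph{$\gamma$-separated} if distinct elements differ by more than $\gamma$.

\medskip\noindent{\bf Sequences.}
A sequence $X$ over $G$ has a length $|X|$, a sum $\sigma(X)$, and a cross number $\ks(X)=\sum_g\mathsf v_g(X)/\ord(g)$. An \emph{atom} is a minimal zero-sum sequence. A \emph{unit atom} is an atom of cross number $1$; it has length at most $n$. A \emph{pure power} is an atom $g^{\ord(g)}$. Note that $X^n$ is a product of $n\ks(X)$ pure powers. An \emph{LCN-set} is a subset of $G$ over which all atoms have cross number at least $1$. Finally, $\rho^*(G,d)$ is the largest elasticity of a non-half-factorial set $G_0\subset G$ with $d\mid\min\Delta(G_0)$.

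\begin{lemma}\label{known}
Let $G_0\subset G$.
\begin{enumerate}
\item $\mathsf D(G)\le n^2r$. If $G$ is a $p$-group, the largest cross number of a zero-sum free sequence is $\ks^*(G)$.
\item $G_0$ is half-factorial if and only if all its atoms are unit atoms. If $G_0$ is a non-half-factorial LCN-set, then $\min\Delta(G_0)\le|G_0|-2$.
\item Suppose $\min\Delta(G_0)\ge\lfloor\exp(G)/2\rfloor$. Then an atom $V$ over $G_0$ with $\ks(V)<1$ consists of $\exp(G)-\min\Delta(G_0)$ distinct terms of order $\exp(G)$.
\item Suppose $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$. Then $\mathsf D(\cdot)$, $\max\{\rs(\cdot)-1,\exp(\cdot)-2\}$, and $\rho^*(\cdot,d)$ for $d\in[1,r-1]$ take the same values at $G$ and $G'$.
\item For $X,V\in\mathcal B(G)$ we have $\max\Ls(XV)\le\max\Ls(X)+|V|$.
\item Among any $n+1$ vectors in $(\Z/n\Z)^s$, two differ in at most $(1-n^{-2})s$ coordinates.
\end{enumerate}
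\end{lemma}

\begin{proof}
For 1, see \cite[Theorems 5.5.5 and 5.5.9]{GHK}. For 2--4, see \cite[Lemmas 2.2, 2.3, 2.5, 2.6 and 4.1]{Zh2}. In a factorization of $XV$, at most $|V|$ atoms use a term of $V$, which gives 5. For 6, in each coordinate at least one of the $\binom{n+1}2\le n^2$ pairs agrees.
\end{proof}

\noindent{\bf Tails.}
Let $(L_N)$ be a family of finite sets with $\min L_N=N$, indexed by infinitely many $N\in\N$. Its \emph{tails} are
\[
T^-=\bigcup_N(L_N-N)\qquad\text{and}\qquad T^+=\bigcup_N(\max L_N-L_N).
\]

\begin{lemma}\label{extract}
Suppose that all $L_N$ lie in $\mathcal L(G)$, that $\liminf\max L_N/N\ge\rho$, and that $T^-\cap[0,n^4r]$ is $n$-separated. Then there are an index $N$, a sequence $B$ with $\Ls(B)=L_N$, and an atom $U$ with $\ks(U)\ge\rho$ such that the following hold.
\begin{enumerate}
\item $\Ls(BU^j)\subset N+j+T^-$ for all $j\ge0$, and $U\cdot U$ is the only factorization of $U^2$ of length $2$.
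\item If $T^+\cap[1,n]=\emptyset$ and $Y$ is a product of pure powers over $\supp(U)$, then $\max\Ls(BY)=\max\Ls(B)+\ks(Y)$ and $\max\Ls(BY)-\Ls(BY)\subset T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_N$ with $\Ls(B_N)=L_N$, and a shortest factorization of each. After passing to a subsequence, the multiplicity of each atom is constant modulo $n$, and is either constant or strictly increasing. Let $\mathcal U$ be the set of atoms of the second kind, let $G_1$ be the union of their supports, and let $B=B_N$ be the first member of the subsequence. For any product $X$ of $j$ atoms from $\mathcal U$ we have $\Ls(BX)\subset N+j+T^-$.

If an atom $V$ over $G_1$ has $\ks(V)<1$, then $|V|<n$, so $V^n$ divides such a product with $j=n^2$. The lengths $n$ and $n\ks(V)$ of $V^n$ contradict the separation. Hence $G_1$ is an LCN-set. It follows that $\max\Ls(B_{N'})\le|B|+\ks(B_{N'})$, so some atom in $\mathcal U$ has cross number at least $\rho$.

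Among the atoms over $G_1$ satisfying the inclusion in 1, choose $U$ with $\ks(U)$ maximal, and then with $\sum_g\mathsf v_g(U)^2$ maximal. If $U^2=U_1U_2$ with atoms $U_1,U_2$, then both satisfy the inclusion, and strict convexity gives $U_1=U_2=U$.

Each $B_{N'}$ arises from $B$ by multiplying by pure powers, and for large $N'$ we may begin with those in $Y$. At each stage, the maximal length plus the number of pure powers still to come lies in $L_{N'}$. By Lemma \ref{known}.5, this number changes by less than $n$ at each step. It ends at $\max L_{N'}$, so it is constant. This proves 2.
\end{proof}

\noindent{\bf The standard atoms.}
Let $m\ge2$ and $H=\langle e\rangle\oplus\bigoplus_{i\in I}\langle e_i\rangle$, where $\ord(e)=m$ and the orders $q_i$ of the $e_i$ are prime powers dividing $m$. Let $d_q$ be the number of $i$ with $q_i=q$. Put $g=e+\sum e_i$ and
\[
U_H=g\,e^{m-1}\prod_{i\in I}e_i^{q_i-1},\qquad \rho_H=\ks(U_H)=1+\sum_qd_q(1-1/q),
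\]
\[
c(j)=\sum_qd_q\big(j-\lceil j/q\rceil\big),\qquad \varphi(j)=\sum_qd_q\{-j/q\}.
\]
The atoms over $\supp(U_H)$ are $e^m$, the $e_i^{q_i}$, and $g^je^{m-j}\prod e_i^{q_i\{-j/q_i\}}$ for $j\in[1,m]$. In a factorization of $U_H^N$, exactly $N$ atoms contain $g$ or $e$. Counting the atoms $e_i^{q_i}$, we find that the lengths of $U_H^N$ are the numbers
\begin{equation}\label{std}
N+\sum_bc(j_b)=N\rho_H-\sum_b\varphi(j_b),\qquad\text{where }j_b\in[1,m]\text{ and }\sum_bj_b=N.
\end{equation}
Let $\mathcal C$ be the additive monoid generated by $c(2),\ldots,c(m)$. We have $c(0)=c(1)=0$ and $c(j)\ge|I|$ for $j\ge2$. So if $m\mid n$ and $|I|\ge r/2$, every element of $\mathcal C\cap[0,n^4r]$ has the form $\sum a_qd_q$ with $a_q\in[0,2n^5]$. We fix a bound $M(n)$ for the number of these coefficient vectors.

\section{Atoms whose powers have few lengths}\label{s3}

For $G_0\subset G$, let $\widetilde G$ be the quotient of $\Z^{G_0}$ by the subgroup generated by the unit atoms. A sequence $X$ over $G_0$ has a \emph{class} $[X]\in\widetilde G$. We call $X$ \emph{free} if no nonempty subsequence has class $0$. Let $K$ be the kernel of the sum map $\widetilde G\to G$, and put
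\[
\psi(x)=\min\{\ks(X)\mid[X]=x\},\qquad\Phi(X)=\ks(X)-\max\Ls(X)\quad(X\in\mathcal B(G_0)).
\]
The function $\psi$ is subadditive, and $[g]$ has the same order as $g$.

\begin{lemma}\label{order}
Let $G_0$ be an LCN-set and $t\in\N$. Suppose that no product $Y$ of distinct pure powers over $G_0$ has a length strictly between $\ks(Y)-t$ and $\ks(Y)$. Then $m_t(G)K=0$.
\end{lemma}

\begin{proof}
Suppose that $K$ has an element of order $q$. Let $b$ be $q/p$ times the largest divisor of $n$ prime to $p$. Then $bK\ne0$, so some relation among the elements $bg$, $g\in G_0$, has nonzero class. These elements lie in the $p$-group $bG$ of rank $\rs_q(G)$, so at most $\rs_q(G)$ of them generate all the others. Hence their relations are generated by relations involving at most $\rs_q(G)+1$ elements.

We obtain a zero-sum sequence $X$ with $[X]\ne0$, with $s=|\supp(X)|\le\rs_q(G)+1$, and with $\mathsf v_g(X)<\ord(g)$ for all $g$. It is not a product of unit atoms, and it properly divides $Y=\prod_{g\in\supp(X)}g^{\ord(g)}$. So $Y$ has a length in $[2,s-1]$, whence $t\le s-2<\rs_q(G)$.
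\end{proof}

The next lemma is a weighted version of Ward's bound \cite{Wa}, proved by Olson's method \cite{Ol}.

\begin{lemma}\label{ward}
Let $g_1,\ldots,g_l$ be elements of a finite abelian $p$-group $A$, and let $q_j\mid n$ be powers of $p$ with $q_jg_j=0$. Let $\mathcal V\subset\N$ be a finite set which contains $\sum_{j\in J}n/q_j$ whenever $J\ne\emptyset$ and $\sum_{j\in J}g_j=0$. Then
\[
\sum_{j=1}^l\frac1{q_j}\le\ks^*(A)+|\mathcal V|+\sum_{v\in\mathcal V}\mathsf v_p(v).
\]
\end{lemma}

\begin{proof}
Let $(a_i)$ be a basis of $A$ with orders $n_i$, and put $\xi_i=X^{a_i}-1\in\Z[A]$. Give the product $p^c\prod\xi_i^{k_i}$ the weight $c+\sum k_i/n_i$. Since $X^{p^ka_i}-1\equiv\xi_i^{p^k}\pmod p$, the element $1-X^{g_j}$ is an integer combination of products of weight at least $1/q_j$. Since $p\mid\xi_i^{n_i}$, a product of weight $w$ is divisible by $p^c$ for some integer $c\ge w-\ks^*(A)$.

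Consider
\[
\sum_{\varepsilon\in\{0,1\}^l}(-1)^{\sum\varepsilon_j}\prod_{v\in\mathcal V}\Big(v-\sum_j\varepsilon_j\frac n{q_j}\Big)X^{\sum\varepsilon_jg_j}.
\]
Its coefficient at $X^0$ is $\prod_{v\in\mathcal V}v$. Expanding the polynomial in $\varepsilon$ shows that it is a sum of multiples of products $\prod_{j\notin J}(1-X^{g_j})$ with $|J|\le|\mathcal V|$. These have weight at least $\sum1/q_j-|\mathcal V|$, and the assertion follows.
\end{proof}

\begin{definition}
An atom $U$ with $\ks(U)>1$ is \emph{$M$-sparse} if $\Ls(U^{n^2})$ is $n$-separated and has at most $M$ elements. In this case, $\mathcal V$ denotes the set of all $a+nj$, where $a\ge0$ is a difference of two elements of $\Ls(U^{n^2})$ and $j\in[1,M]$. We put $\omega(U)=\max\{\mathsf v_p(v)\mid v\in\mathcal V,\ p\mid n\}$.
\end{definition}

For the rest of this section, $U$ is $M$-sparse and $G_0=\supp(U)$.

\begin{lemma}\label{sparse}
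The set $G_0$ is an LCN-set, and every sequence of class $0$ is a product of unit atoms. Every zero-sum sequence $X\mid U^{n^2}$ satisfies $\Phi(X)\le\psi([X])\le\Phi(X)+M$. Every nonempty free zero-sum sequence $T$ satisfies $n\ks(T)\in\mathcal V$ and $\ks(T)\le\psi([T])+M$.
\end{lemma}

\begin{proof}
Every atom $V$ over $G_0$ divides $U^n$, and $V^n$ has the lengths $n$ and $n\ks(V)$. So $\ks(V)\ge1$.

By separation and Lemma \ref{known}.5, removing a unit atom from a zero-sum divisor of $U^{n^2}$ does not change $\Phi$. Two zero-sum sequences of the same class are connected by steps which remove pure powers, or which multiply a sequence without pure powers by a unit atom. Hence $\Phi(X)$ depends only on $[X]$ for $X\mid U^{n^2}$. A minimal nonempty sequence of class $0$ divides $U^n$ and has $\Phi=0$, so it is a unit atom.

Write $T=V_1\cdots V_j$ with $j=\max\Ls(T)$. Then $T\mid U^n$ and all $\ks(V_i)>1$. Replacing $V_1^n,\ldots,V_j^n$ successively by pure powers gives $j+1$ distinct lengths of $T^n$, running from $nj$ to $n\ks(T)$. So $j<M$, $n\ks(T)\in\mathcal V$, and $\Phi(T)\le\ks(T)\le\Phi(T)+M$. Since $\psi$ is attained at free sequences, all assertions follow.
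\end{proof}

An \emph{alphabet} is a family of \emph{letters} $g^{b_g}$, $g\in G_1\subset G_0$, such that every sequence of class $0$ over $G_1$ is a word in these letters. Subsets of $G_0$ and subfamilies of alphabets are alphabets. A prime $\pi$ is \emph{attached} to a letter $x$ if it divides the multiplicity of $x$ in every word of class $0$. In that case the coefficient of $x$ modulo $\pi$ is a homomorphism on the span of the alphabet in $\widetilde G$, and replacing $x$ by $x^\pi$ gives an alphabet. If no prime is attached to $x$, then $[x]$ lies in the span of the other letters.

\begin{proposition}\label{bound}
If $mK=0$, then $\ks(U)\le\ks^*(G[m])+C(1+\omega(U))$, where $C$ depends only on $n$ and $M$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the $p$-component of $[U]\in K$, and put $\kappa_i=p^{i-1}\kappa$. Suppose that we have an alphabet whose span contains $\kappa_i$ and lies in $p^{i-1}\widetilde G$; for $i=1$ we take $G_0$. Delete letters, and raise letters to attached primes, as long as the span still contains $\kappa_i$. In the end each letter has an attached prime whose homomorphism does not vanish at $\kappa_i$. This prime must be $p$. So every word of class $0$ is the $p$-th power of a word.

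Let $Y$ be a free word of class $\kappa_i$. Removing factors one at a time, write $Y=T_1\cdots T_lR$, where each $T_j^p$ is a unit atom and $R^p$ is free. Then $\ks(T_j)=1/p$ and $\sigma(T_j)\in(p^{i-1}G)[p]$. Lemmas \ref{ward} and \ref{sparse} give $l/p\le(1-1/p)\rs_{p^i}(G)+O(1+\omega(U))$. As $[R^p]=\kappa_{i+1}$, we obtain
\[
\psi(\kappa_i)\le\ks(Y)\le\Big(1-\frac1p\Big)\rs_{p^i}(G)+\frac1p\psi(\kappa_{i+1})+O(1+\omega(U)).
\]
The $p$-th powers of the letters form an alphabet for the step $i+1$, and $\kappa_i=0$ if $p^i\nmid m$. Now iterate, sum over $p$, and use $\ks(U)\le\psi([U])+1$.
\end{proof}

\begin{lemma}\label{normal}
Let $G_1\subset G_0$ have span $A\subset\widetilde G$. There are divisors $\beta_g$ of $\ord(g)$ such that each element $\sum_{g\in G_1}y_g[g]$ has a unique normal form $\sum_{g\in G_1}a_g(y)[g]$ with $0\le a_g(y)<\beta_g$. The number of functions $a_g$ which depend on a given variable is bounded in terms of $n$. If $A$ is a $p$-group, then $\sum(1-1/\beta_g)=\ks^*(A)$.
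\end{lemma}

\begin{proof}
Start with the alphabet $G_1$, and delete letters without changing the span until each remaining letter $x$ has an attached prime $\pi_x$. For a deleted letter $x'$, there is a free word of class $-[x']$ in the remaining letters. Together with $x'$ it forms a unit atom, so it has fewer than $n$ letters. Use these words to eliminate the deleted letters. Then record the coefficient of each $x$ modulo $\pi_x$, which is uniquely determined, and continue with the quotients and the alphabet $(x^{\pi_x})$.

The process ends after at most $n$ rounds, and in each round one coefficient affects at most $n$ others. If $A$ is a $p$-group, the letters remaining in round $i$ form a minimal generating set of $p^{i-1}A$. So exactly $\rs_{p^i}(A)$ of the $\beta_g$ are divisible by $p^i$.
\end{proof}

Let $(e_i)_{i\in I}$ be independent elements of prime power orders $q_i\mid n$, with span $E$. For $x=\sum x_ie_i$ with $0\le x_i<q_i$, put $\w(x)=\sum x_i/q_i$, and let $\|x\|$ be the number of nonzero $x_i$. With $u=-\sum e_i$ we have
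\begin{equation}\label{w}
\begin{gathered}
\|x\|/n\le\w(x)\le\|x\|,\qquad \w(x)+\w(-x)=\|x\|,\\
\w(x)+\w(u-x)=\w(u),\qquad\frac1n\sum_{j=0}^{n-1}\w(x+ju)=\frac{\w(u)}2.
\end{gathered}
\end{equation}
We call the elements $ae_i$ with $a\mid q_i$ and $a<q_i$ \emph{plain}. A family of proper divisors of $q_i$ with sum at least $q_i$ has a subfamily with sum $q_i$. If its sum is $q_i-1$, then every smaller nonnegative integer is a subsum. Hence plain atoms are unit atoms. Moreover, a plain zero-sum free sequence with sum $x$ has cross number $\w(x)$, and its subsequence sums (including $0$) contain $\langle e_i\rangle$ whenever $x_i=q_i-1$.

\begin{proposition}\label{structure}
Fix $n$ and $M$, and consider a sequence of pairs $(G,U)$ with $r\to\infty$. Suppose that $\omega(U)=O(1)$, that $\ks(U)\ge\ks^*(G)-O(1)$, and that every factorization of $U^2$ other than $U\cdot U$ has length at least $\rs^*(G)-O(1)$.

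Then, for large $r$, there are independent elements $e_i\in G_0$ of prime power orders, spanning a subgroup of index $O(1)$ in $G$, such that $U$ has $O(1)$ terms which are not plain, and its plain terms have sum $-\sum e_i$. The constants depend only on $n$, $M$, and the constants in the hypotheses.
\end{proposition}

\begin{proof}
{\bf Claim A:} {\it $\log|K|=o(r)$.}

Suppose that $\log|K|\ge\varepsilon r$ along a subsequence. Apply Lemma \ref{normal} to $G_0$, and note that $|G_0|=O(r)$. Put $h(y)=\sum a_g(y)/\ord(g)$ for $y\in(\Z/n\Z)^{G_0}$. Normal forms are free. So, by Lemma \ref{sparse}, $h$ takes $O(1)$ values on the preimage of $K$.

Let $D_g$ be the set of variables on which $a_g$ depends, so that $\sum|D_g|=O(r)$. Pass to a subsequence on which $r^{-1}\sum_{|D_g|=k}k$ converges for every $k$. The limits are summable. So there are a fixed $k$ and a slowly growing $k'\to\infty$ such that the sets $D_g$ with $k<|D_g|\le k'$ cover at most $\varepsilon r/(2\log n)$ variables. Let $\Gamma$ be the group of all $y$ in the preimage of $K$ for which these variables vanish. Its image in $K$ has at least $e^{\varepsilon r/2}$ elements. On $\Gamma$ we have $h=f+o(r)$, where $f=\sum_{|D_g|\le k}a_g/\ord(g)$ is a linear combination of $O(r)$ characters.

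We may assume that the values of $h/r$ on $\Gamma$ converge. Let $\zeta_1,\ldots,\zeta_a$ be the nonzero limits, and put $P=\prod_i(1-f/(\zeta_ir))$. Then $P(0)=1$. Uniformly on $\Gamma$, either $h(y)=o(r)$ and $|P(y)|\le1$, or $|P(y)|\le\eta=o(1)$. There are only $e^{o(r)}$ sequences of length $o(r)$ over $G_0$. So the first case holds for a proportion at most $e^{-\varepsilon r/2+o(r)}$ of $\Gamma$.

Choose $t=o(r)$ with $\eta^t\le e^{-r}$. The function $P^t$ on $\Gamma$ has at most $\binom{O(r)+at}{at}=e^{o(r)}$ nonzero Fourier coefficients. Each is bounded by the mean of $|P|^t$, which is at most $e^{-\varepsilon r/2+o(r)}+e^{-r}$. This contradicts $P(0)=1$.

\medskip\noindent{\bf Claim B:} {\it At most $n+1$ subsequences of $U$ have the same sum.}

Each $p$-component of $\widetilde G$ has a minimal generating set of classes $[g^b]$, where $b$ is the part of $\ord(g)$ prime to $p$. In total there are at most $\rs^*(G)+\log_2|K|$ such generators. Suppose that $n+1$ proper subsequences have the same sum, and express their classes in these generators. By Lemma \ref{known}.6, two of them, $T$ and $T'$, are such that $\kappa=[T]-[T']$ satisfies
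\[
\psi(\kappa)+\psi(-\kappa)\le(1-n^{-2})(\rs^*(G)+o(r)).
\]
Let $X_+=UTT'^{-1}$ and $X_-=UT'T^{-1}$. These are nonempty zero-sum sequences different from $U$, with product $U^2$. By Lemma \ref{sparse}, $\Phi(X_\pm)\ge\psi([U])-\psi(\mp\kappa)-M$. Therefore
\[
\max\Ls(X_+)+\max\Ls(X_-)\le\psi(\kappa)+\psi(-\kappa)+2M+2,
\]
contrary to the hypothesis on $U^2$.

\medskip\noindent{\bf Claim C:} {\it All but $O(1)$ elements of $G_0$ have prime power order, and $|K|=O(1)$.}

Write $U=\prod g_j^{b_j-1}$ with distinct $g_j\in G_0$ of orders $o_j$, numbered so that the ratios $b_j/o_j\le1$ are nonincreasing. Let $H_j=\langle g_1,\ldots,g_j\rangle$ and $\nu_j=[H_j:H_{j-1}]$. Claim B gives $\prod_{j\le l}b_j\le(n+1)\prod_{j\le l}\nu_j$ for every $l$. By partial summation,
\begin{equation}\label{abel}
\sum_j\frac{b_j-\nu_j}{o_j}\le\sum_j\frac{b_j}{o_j}\log\frac{b_j}{\nu_j}\le\log(n+1).
\end{equation}
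The first inequality holds termwise, and it is strict unless $b_j=\nu_j$.

Denote $p$-parts by a subscript $p$. A zero-sum free sequence over $(H_{j-1})_p$ remains zero-sum free when we adjoin $\nu_{j,p}-1$ copies of the $p$-component of $g_j$. So Lemma \ref{known}.1 gives
\[
\ks^*(H_j)-\ks^*(H_{j-1})\ge\sum_p\frac{\nu_{j,p}-1}{o_{j,p}}\ge\frac{\nu_j-1}{o_j}.
\]
The last inequality follows by telescoping over the primes, and it is strict if $\nu_j>1$ and $o_j$ is not a prime power. Each of these strict inequalities loses an amount bounded below in terms of $n$. Since $\sum(b_j-1)/o_j\ge\ks^*(G)-O(1)$, the first assertion follows. We also obtain $\sum(\nu_j-1)/o_j\ge\ks^*(G)-O(1)$.

Let $\tilde\nu_j$ be the corresponding indices in $\widetilde G$. Then $\nu_j\mid\tilde\nu_j\mid o_j$ and $|K|=\prod\tilde\nu_j/\nu_j$. The sequence $\prod g_j^{\tilde\nu_j-1}$ is free. Applying Lemma \ref{ward} to its terms of $p$-power order, for each $p$, gives $\sum(\tilde\nu_j-1)/o_j\le\ks^*(G)+O(1)$. So $\tilde\nu_j=\nu_j$ for all but $O(1)$ indices, and Claim C follows.

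\medskip
We now have $\psi([U])\ge\ks^*(\widetilde G)-O(1)$. For each $p$, apply Lemma \ref{normal} to the elements of $p$-power order, and put the corresponding part of $U$ in normal form. This gives
\[
\sum a_g/\ord(g)\ge\sum(1-1/\beta_g)-O(1).
\]
So all but $O(1)$ of the $g$ with $\beta_g>1$ satisfy $a_g+1=\beta_g=\ord(g)$. Call them $e_i$. The classes $[e_i]$ are independent and span a subgroup $\widetilde E$ of index $O(1)$ in $\widetilde G$. In the notation of \eqref{w} for $\widetilde E$, we have $\psi(u)\ge\w(u)-O(1)$. Hence
\begin{equation}\label{gor}
\psi(x)\ge\psi(u)-\w(u-x)\ge\w(x)-O(1)\qquad(x\in\widetilde E).
\end{equation}

We show that all but $O(1)$ elements of $G_0$ have plain classes. Fix a coset of $\widetilde E$, and a shortest sequence $Y$ such that $-[Y]$ lies in it. For $[g]$ in this coset, put $x_g=[gY]\in\widetilde E$. Multiplying $gY$ by the shortest word in the $e_i$ of class $-x_g$ gives a minimal sequence of class $0$. So
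\[
1/\ord(g)+\ks(Y)+\w(-x_g)=1,
\]
and in particular $\|x_g\|<n$. Let $l$ be a multiple of $n$. If the coset contains sufficiently many non-plain classes $[g]$, the sunflower lemma \cite{ER} gives $l$ of them with $x_g=x_0+y_g$, where $x_0$ and the $y_g\ne0$ have disjoint supports. Then
\[
\w(y_g)-1/\ord(g)=(\|y_g\|-1)+\ks(Y)+\w(-x_0).
\]
The right side vanishes only if $[g]$ is plain, so it is at least $1/n$. The product of these $l$ elements has class $\sum y_g$ and cross number at most $\w(\sum y_g)-l/n$. By \eqref{gor}, $l=O(1)$.

Discard $O(1)$ indices so that $\widetilde E\cap K=0$. Then the $e_i$ are independent in $G$. The plain terms of $U$ in $\langle e_i\rangle$ have total cross number at most $1-1/q_i$. Since $\ks(U)\ge\ks^*(G)-O(1)$, equality holds for all but $O(1)$ indices, and we discard the others. The span $E$ of the remaining $e_i$ satisfies $\ks^*(E)\ge\ks^*(G)-O(1)$, so it has index $O(1)$.
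\end{proof}

\section{The exponent and the large ranks}\label{s4}

In Sections \ref{s4} and \ref{s5} we consider a sequence of pairs $(G,G')$ of finite abelian groups with $\mathcal L(G)=\mathcal L(G')$, $nG=0$, and $r=\rs(G)\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences freely.

\begin{proposition}\label{exponent}
$\exp(G')=O(1)$.
\end{proposition}

\begin{proof}
Suppose that $n'=\exp(G')\to\infty$. By Lemma \ref{known}.4, $n'\le r+1$. Put $d=r-1$ if $n'\le r$, and $d=r-n^2$ otherwise. Let $m=m_d(G)$, and take $H\cong C_m^{d+1}$ in $G$, with $d_q=d$ for $q\,\|\,m$. Then $\rho=\rho_H=\ks_d^*(G)+O(1)$. We claim that, for atoms $U$ over $G$,
\begin{equation}\label{cap}
\Ls(U^{n^2})\subset n^2+d\Z\quad\text{implies}\quad\ks(U)\le\rho.
\end{equation}
Indeed, if $\ks(U)>1$, then $U$ is $O(1)$-sparse and $\omega(U)=O(\log r)$. Lemma \ref{order} and Proposition \ref{bound} give $\ks(U)\le\rho+O(\log r)$, and both $\ks(U)$ and $\rho$ lie in $1+(d/n)\Z$.

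If $d\ge\exp(G)-1$ divides $\min\Delta(G_0)$, then $G_0$ is an LCN-set, as one sees from the powers $V^{\exp(G)}$ of its atoms. The elasticity of an LCN-set is the largest cross number of its atoms. So \eqref{std} and \eqref{cap} give $\rho^*(G',d)=\rho^*(G,d)=\rho$. Let $G_0\subset G'$ attain this value.

We show that $G_0$ is an LCN-set. Only the case $n'=r+1$ needs an argument. By Lemma \ref{known}.3, an atom $V$ over $G_0$ with $\ks(V)<1$ consists of $n^2+1$ distinct terms of order $n'$. So the proper subsets of $\supp(V)$ are LCN-sets, and they are half-factorial by Lemma \ref{known}.2. Suppose that one of them carries an atom $W$ which is not a pure power, and let $j<n'$ be the largest multiplicity in $W$. Then $V^jW^{-1}$ also has proper support. Hence $V^j$ has the lengths $j$ and $j\ks(V)$, whose difference $jd/n'$ lies strictly between $0$ and $d$. This is impossible. So any $n^2$ terms of $V$ are independent, and $\mathsf D(G')>n^2r\ge\mathsf D(G)$, a contradiction.

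Thus some atom $A$ over $G_0$ has $\ks(A)=\rho$. Put $m'=m_d(G')$. By Lemma \ref{order}, $A^{m'}X=X'$ for some products $X,X'$ of unit atoms. So $d\mid m'(\rho-1)$, which means that $m'\sum_{q\|m}(1-1/q)\in\Z$. Hence $m\mid m'$, and we may regard $H$ as a subgroup of $G'$.

Put $b=9n^4$, $l=b(4b+1)$, and $a_k=(bl)^kh$ for $k\in[1,2b]$, where $h\in G'$ has order $n'$. For large $r$, no nontrivial combination of the $a_k$ with coefficients of absolute value less than $bl$ lies in $H$. Define
\[
T=\prod_{k=1}^{2b}a_k(-ba_k),\qquad g'=g-\sigma(T),\qquad W=g'\,T\,U_Hg^{-1}.
\]
Call the terms of $g'T$ \emph{new}. Call a zero-sum subsequence of a power of $W$ \emph{short} if it has fewer than $l$ new terms. If a short sequence contains $g'$, $a_k$, $-ba_k$ with multiplicities $y$, $x_k$, $x_k'$, then
\[
x_k-y=b(x_k'-y)\quad\text{for all }k,
\]
and its new terms have sum $yg$. For subsequences of $W^j$ with $j<b$, this forces $x_k=x_k'=y$. So $W$ is an atom, and $\Ls(W^j)=\Ls(U_H^j)\subset j+d\N_0$ for $j<b$.

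Now let $j\ge b$, and consider a factorization of $W^j$ in which $W$ does not occur. At most $j/4$ of its atoms are not short, and at most $j/2$ have $y\ge2$. A short atom with $y=1$ would be divisible by $W$. A short atom with $y=0$ which contains $e_i$ equals $e_i^{q_i}$. Counting copies of $e_i$, we see that each $e_i^{q_i}$ occurs at least $j/8$ times. So the length is at least $jd/8>j+n^4r$.

Hence the sets $L_N=\Ls(W^N)$ with $mb\mid N$ satisfy $\min L_N=N$ and $T^-\cap[0,n^4r]\subset d\N_0$. Moreover, $W^N$ is divisible by a product of $N(\rho-1)$ atoms $e_i^{q_i}$ and $2N$ atoms $a_k^b(-ba_k)$. So $\max L_N\ge N(\rho+1)$. Applied in $G$, Lemma \ref{extract} yields an atom contradicting \eqref{cap}.
\end{proof}

We enlarge $n$ so that also $nG'=0$. By Lemma \ref{known}.4, $\rs(G')=r$ for large $r$, so the situation is now symmetric. We may assume that each $\rs_q(G)$ and each $\rs_q(G')$ is constant or tends to infinity.

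\begin{proposition}\label{large}
If $\rs_q(G)$ or $\rs_q(G')$ tends to infinity, then $\rs_q(G)=\rs_q(G')$ for large $r$.
\end{proposition}

\begin{proof}
Let $t\to\infty$ be any sequence of integers. We first show that, along a subsequence,
\begin{equation}\label{kt}
\ks_t^*(G)\le\ks_t^*(G')+O(\log t).
\end{equation}
We may assume that $m=m_t(G)$ is constant and $m\ge2$. Write $G[m]\cong C_m\oplus\bigoplus_qC_q^{s_q}$, so that $s_q\ge t$ for $q\,\|\,m$. Assume that each $s_q$ and each $|s_q-t|$ is bounded or tends to infinity. Put $d_q=0$ if $s_q$ is bounded, and $d_q=t$ if $q\,\|\,m$ and $s_q-t$ is bounded. Call the other $q$ \emph{adjustable}. For these we choose $d_q\in[s_q-n^c+1,s_q]$ such that
\[
p^c\nmid j+\sum a_qd_q
\]
whenever $p\mid n$, $|j|\le nM(n)$, all $|a_q|\le2n^5$, and $a_q\ne0$ for some adjustable $q$. Each condition excludes a proportion at most $2n^5/2^c$ of the choices. So this is possible for a suitable $c=c(n)$.

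Let $H\subset G$ have these parameters. Then $|I|\ge r-O(1)$ and $\rho_H=\ks_t^*(G)+O(1)$. By \eqref{std}, the sets $\Ls(U_H^N)$ with $m\mid N$ have maximum $N\rho_H$ and satisfy $T^-\subset\mathcal C$. If some $j_b$ is less than $m$, then $\sum_b\{-j_b/q\}$ is a positive integer for some $q\,\|\,m$. Hence $T^+\cap[1,t-1]=\emptyset$.

A combination $\sum a_qd_q$ without adjustable terms is a multiple of $t$ of size $O(t)$. So our choice makes $\mathcal C\cap[0,n^4r]$ an $n$-separated set, and Lemma \ref{extract} gives an $M(n)$-sparse atom $U$ over $G'$ with $\ks(U)\ge\rho_H$ and $\omega(U)=O(\log t)$. By Lemma \ref{extract}.2, $\supp(U)$ satisfies the hypothesis of Lemma \ref{order}. Now \eqref{kt} follows from Proposition \ref{bound}.

Suppose that $\rs_{q_0}(G)=t+1>\rs_{q_0}(G')$ along a subsequence, with $t\to\infty$. Apply \eqref{kt} to $t$ and to $t+1$, in both directions. Subtracting and dividing by $t+1$ gives, for large $r$,
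\[
\sum_{\rs_q(G)=t+1}\frac{p-1}q=\sum_{\rs_q(G')=t+1}\frac{p-1}q.
\]
Distinct sets of prime powers give distinct sums: after cancelling common terms, the highest remaining power of a prime occurs in just one denominator. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{s5}

Let $m\ge2$ be the least common multiple of all $q$ with $\rs_q(G)\to\infty$. We may write
\[
G\cong F\oplus C_m\oplus\bigoplus_{q\mid m}C_q^{s_q},
\]
where $F$ is a fixed group none of whose primary cyclic summands has order dividing $m$. Then $s_q\to\infty$ for $q\,\|\,m$. Our aim is to embed $F$ in $G'$, so we assume that $F\ne0$.

Let $\ell$ be a large multiple of $n$. Let $(f_s)_{s\in S}$ be a family in which every nonzero element of $F$ occurs $\ell$ times and $0$ does not occur. Put
\[
Z=\Big\{P\subset S\ \Big|\ \sum_{s\in P}f_s=0\Big\}.
\]
Then $S\in Z$ and $|Z|\ge2^{|S|-|F|}$. We write $\overline P=S\setminus P$, and $1_P$ for the indicator vector of $P$.

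\begin{lemma}\label{blocks}
Let $Q$ be a finite abelian group with $nQ=0$. Let $\Omega$ be a finite set, each element of which has a value in $Q$. Call a subset a block if its values have sum zero, and suppose that $\Omega$ is a block.
\begin{enumerate}
\item Let $\Omega_0\subset\Omega$ contain either no element or at least $4n$ elements of each value. If a function on blocks is unchanged by adjoining a disjoint block contained in $\Omega_0$, then its value at $X$ depends only on $X\setminus\Omega_0$.
\item Let $\theta$ map blocks to $(\frac14\N_0)^S$, with $\theta(\emptyset)=0$ and $\sum_b\theta(X_b)=1_S$ for every partition of $\Omega$ into blocks $X_b$. Suppose that $\theta(X)=1_P$ implies $P\in Z$, and that at least half of the sets in $Z$ arise in this way. If $\ell$ is large in terms of $n$, $|F|$, and $|Q|$, then $F$ is a quotient of a subgroup of $Q$.
\end{enumerate}
\end{lemma}

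\begin{proof}
1. Write two such blocks as $X_0\cup Y$ and $X_0\cup Y'$, where $X_0$ avoids $\Omega_0$ and $Y,Y'\subset\Omega_0$. We may assume that $Y$ and $Y'$ have fewer than $n$ elements of each value. Choose disjoint $Y_1,Y_2\subset\Omega_0\setminus(Y\cup Y')$ whose sums are that of $Y$ and its negative. Adjoining $Y_1\cup Y_2$, and then removing $Y\cup Y_2$ or $Y'\cup Y_2$, turns both blocks into $X_0\cup Y_1$.

2. The map $\theta$ is additive on disjoint blocks. Let $\Omega_1$ consist of the elements whose value occurs at least $10n|Q|$ times. Fix $s\in S$, and let $M_s$ be the union of a maximal disjoint family of minimal nonempty blocks with $\theta_s>0$. Then $|M_s|\le4|Q|$, and 1 applies to $\theta_s$ and $\Omega_0=\Omega_1\setminus M_s$.

For $h\in\Omega_1$, let $\theta_s(h)$ be the value of $\theta_s$ at a block formed by $h$ and $n-1$ further elements of $\Omega_0$ of the same value. It vanishes for $h\in\Omega_0$. Given a block $X$, first remove $n$-tuples of equal value in $\Omega_0$, and then exchange the elements of $X\cap\Omega_1\cap M_s$ for elements of $\Omega_0$. Additivity and 1 give
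\[
\theta_s(X)=\eta_s(X\setminus\Omega_1)+\sum_{h\in X\cap\Omega_1}\theta_s(h),
\]
where $\eta_s\ge0$ and $\eta_s(\emptyset)=0$. Call $s$ \emph{full} if $\sum_{h\in\Omega_1}\theta_s(h)=1$. Put $\Omega_s=\{h\in\Omega_1\mid\theta_s(h)>0\}$, and join $s$ and $s'$ by an edge if $\Omega_s\cap\Omega_{s'}\ne\emptyset$.

Suppose that $\theta(X)=1_P$. If $h\in\Omega_s$, then $s\in P$ if and only if $h\in X$. So $P$ is a union of components of the graph. If $s$ is not full, then $s\in P$ if and only if $\eta_s(X\setminus\Omega_1)>0$. Hence at most $2^{|\Omega\setminus\Omega_1|+k}$ sets $P$ occur, where $k$ is the number of components consisting of full elements. Consequently, all but boundedly many $s$ are full and isolated.

For such $s$, let $c_s\in Q$ be the sum of $\Omega_s$. If $P$ consists of such elements and $\sum_{s\in P}c_s=0$, then $\theta(\bigcup_{s\in P}\Omega_s)=1_P$, so $P\in Z$. For each nonzero $f\in F$, choose $c_f\in Q$ which equals $c_s$ for $n$ such indices $s$ with $f_s=f$. Then $c_f\mapsto f$ extends to an epimorphism from the span of the $c_f$ onto $F$.
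\end{proof}

\begin{proposition}\label{small}
For large $r$, the group $F$ embeds in $G'$.
\end{proposition}

\begin{proof}
We fix $\ell$ large, then an integer $\lambda$ large in terms of $\ell$, and then let $r\to\infty$. Constants in $O(\cdot)$ are independent of $\ell$ and $\lambda$. Constants in $O_\ell(\cdot)$ may depend on $\ell$, but not on $\lambda$.

\medskip\noindent{\bf Step 1: A subgroup of $G$.}
Fix $c$ with $2^c>nM(n)$. By a diagonal argument, we may assume that every integer combination of the $s_q$ is eventually constant or tends to $\pm\infty$. The coefficient vectors of the first kind form a direct summand of the lattice of all coefficient vectors. Extend a basis of it to a basis of the lattice, and use these linear forms as coordinates of the vector $(s_q)$. Replace the constant coordinates by $0$, and round the others down to multiples of $n^c$. Finally, subtract a fixed, sufficiently late member of the resulting sequence of vectors.

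We obtain multiples $d_q\in[0,s_q]$ of $n^c$ with $s_q-d_q=O(1)$ such that
\begin{equation}\label{dich}
\text{every fixed integer combination of the $d_q$ is zero or tends to $\pm\infty$.}
\end{equation}
Choose $F\oplus H\subset G$, where $H$ has these parameters. Put $\rho=\rho_H$ and $R=\sum d_q$. By Proposition \ref{large}, $\rho=\ks^*(G')+O(1)$ and $R=\rs^*(G')+O(1)$.

\medskip\noindent{\bf Step 2: Encoding $Z$.}
Fix $q\,\|\,m$, with $q>2$ if $m>2$. For $\chi\in(\Z/q\Z)^S$, write $\chi(P)=\sum_{s\in P}\chi_s$ and
\[
v_{P,j}(\chi)=\{(\chi(P)-j)/q\}-\{-j/q\}.
\]
A \emph{configuration} is a function $v=\sum_bv_{P_b,j_b}$, where the \emph{parts} $P_b$ are nonempty sets in $Z$ which partition $S$.

The spaces of mean zero functions of $\chi(P)$, for distinct nonempty $P$, are orthogonal. Let $v^P$ denote the projection of $v$ to the space belonging to $P$. For a configuration we have $v^P=0$ unless $P=P_b$ is a part, and then $v^P=\tau_{j_b}(\chi(P))$, where
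\[
\tau_j(a)=\{(a-j)/q\}-(q-1)/(2q).
\]
All nontrivial Fourier coefficients of $\tau_0$ are nonzero. So, up to scalars, the only linear relation among $\tau_0,\ldots,\tau_{q-1}$ is $\sum\tau_j=0$. In particular, the projections determine the parts and the $j_b$ modulo $q$. Let $z(v)$ be the number of parts with $q\mid j_b$.

Choose positive integers $\mu_\chi=O_\ell(1)$ such that $\sum\mu_\chi w(\chi)\ne0$ for every nonzero signed sum $w$ of at most $4n$ configurations. Put $\langle w\rangle=\lambda\sum\mu_\chi w(\chi)$. Write $y\approx y'$ if $y-y'$ is, up to $O_\ell(1)$, a rational combination of the parameters of $H$ with numerators and denominators $O_\ell(1)$. By \eqref{dich}, for such signed sums $w$,
\begin{equation}\label{decode}
\langle w\rangle\approx0\quad\text{implies}\quad w=0.
\end{equation}

Choose disjoint sets $I_\chi$ of $\lambda\mu_\chi$ indices $i$ with $q_i=q$, and put $g_s=f_s-\sum_\chi\chi_s\sum_{i\in I_\chi}e_i$. For $P\in Z$ and $j\in[0,m]$, let $A(P,j)$ be the shortest zero-sum sequence obtained from $g^j\prod_{s\in P}g_s$ by adjoining copies of $e$ and the $e_i$. For $i\in I_\chi$, the multiplicity of $e_i$ is the least nonnegative residue of $\chi(P)-j$.

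If $\emptyset\ne P_1\subsetneq P$, then some $\chi$ has $\chi(P_1)=1$ and $\chi(P)=0$. So $A(P,0)$ is an atom for $P\ne\emptyset$. Likewise $A(S,1)$ is an atom, because for $P_1\ne\emptyset$ some $\chi$ has $\chi(P_1)=\chi(S)=1$. For multiples $N\ge3$ of $m$, put
\[
L_N=\Ls\big(A(S,1)U_H^{N-1}\big).
\]
A factorization consists of pure powers of $e$ and the $e_i$, and of atoms $A(P_b,j_b)$. Exactly $N$ atoms contain $g$ or $e$, so $\min L_N=N$. If $P_b\ne\emptyset$ and $q\mid j_b$, then $A(P_b,0)$ divides $A(P_b,j_b)$, so $j_b=0$. Counting as in \eqref{std}, the length is
\begin{equation}\label{length}
N+\sum_bc(j_b)+\langle v_{S,1}-v\rangle+z(v),\qquad\text{where }v=\sum_bv_{P_b,j_b}.
\end{equation}
Here $N+\sum c(j_b)=N\rho-\sum\varphi(j_b)$, and $\varphi(j)\to\infty$ for $0<j<m$. If all $j_b$ lie in $\{0,m\}$, then $v\ge v_{S,0}$ pointwise. So the maximum is attained for $v=v_{S,0}$. With $\gamma=\lambda/(2n)$ and a suitable $\Theta=O_\ell(\lambda)$, formulas \eqref{dich} and \eqref{length} give the following properties.
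\begin{itemize}
\item[(a)] $T^-\subset[0,\Theta]\cup[R-\Theta,\infty)$, and the elements of $T^-$ of size $O_\ell(r)$ are $\gamma$-separated.
\item[(b)] $\max L_N=N\rho+O_\ell(\lambda)$, and the elements of $T^+$ of size $O_\ell(\lambda)$ are $\gamma$-separated.
\item[(c)] For $P\in Z\setminus\{\emptyset,S\}$, the number $t_P=\langle v_{P,0}+v_{\overline P,0}-v_{S,0}\rangle-1$ is positive, and $\max L_N-t_P\in L_N$.
\end{itemize}

\medskip\noindent{\bf Step 3: The realization over $G'$.}
Apply Lemma \ref{extract} in $G'$ to obtain $N$, $B$, and $U$. Let $j\le n^2$ and $y\in\Ls(U^j)-j$. All positive multiples $ay$ lie in $T^-$; let $v_a$ be their configurations in \eqref{length}. For $a=O_\ell(1)$, induction and \eqref{decode} give $v_a-v_{S,1}=a(v_1-v_{S,1})$. There are only $O_\ell(1)$ configurations, so $v_1=v_{S,1}$. Hence
\begin{equation}\label{inC}
\Ls(U^j)\subset j+\mathcal C\qquad(j\le n^2).
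\end{equation}
Thus $U$ is $M(n)$-sparse, and $\omega(U)<c$ because $\mathcal C\subset n^c\Z$. Every factorization of $U^2$ other than $U\cdot U$ has length at least $R$. So Proposition \ref{structure} applies, with constants independent of $\ell$ and $\lambda$.

From now on $e_i$, $q_i$, $I$, $E$, and $u$ refer to the resulting elements of $G'$. Discarding $O(1)$ indices, we may assume that all $q_i$ divide $m$. We have $|I|=R+O(1)$, and $Q=G'/E$ has order $O(1)$. Moreover $\ks(U)=\w(u)+O(1)=\rho+O(1)$. Since $n\ks(U)\in n+\mathcal C$, \eqref{dich} gives $\ks(U)=\rho$.

Call a term \emph{special} if it is not plain. A \emph{block} is a sequence $X$ of special terms with $\sigma(X)\in E$, and we put $x(X)=-\sigma(X)$. Different copies of a special term are regarded as distinct objects. The special part $U_*$ of $U$ is a block of length $O(1)$ with $x(U_*)=u$.

Let $XY$ be a zero-sum sequence with special part $X$ and plain part $Y$. Removing plain atoms as long as possible, and factoring the remainder, shows that
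\begin{equation}\label{some}
XY\text{ has a length between }\ks(Y)-\w(x(X))\text{ and }\ks(Y)-\w(x(X))+|X|.
\end{equation}
Let $\Psi(X)$ be the minimum of $\sum_b(\w(x(X_b))-1)$ over all partitions of $X$ into nonempty blocks. Then $\w(x(X))-|X|\le\Psi(X)\le\w(x(X))$. Every length of $XY$ is $\ks(Y)$ minus such a sum. In a minimizing partition, the shortest completion of each block by the $e_i$ is an atom. Hence, if $\prod e_i^{n|X|}$ divides $Y$, then $\max\Ls(XY)=\ks(Y)-\Psi(X)$, and $\ks(Y)-\sum\Psi(X_b)\in\Ls(XY)$ for every partition of $X$. Lemma \ref{known}.5 now gives
\begin{equation}\label{lip}
0\le\Psi(X)+\Psi(X')-\Psi(XX')\le|X'|+n\|x(X')\|.
\end{equation}
Call $X'$ \emph{light} if the right side is at most $\gamma$.

We replace $B$ by $BU^{n|B|}$ and increase $N$ accordingly. The inclusions and the identity in Lemma \ref{extract} remain true, and $\Ls(B)$ still satisfies the assertions on $L_N$ in (b) and (c). In particular, if $W_1,\ldots,W_k$ belong to a shortest factorization of $B$, then $\Ls(W_1\cdots W_kU^j)\subset k+j+T^-$.

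Write $B=X_0Y_0$ with special part $X_0$. By Lemma \ref{extract}.2, $\max\Ls(B)=\ks(Y_0)-\Psi(X_0)$, and the \emph{excess} $\sum\Psi(X_b)-\Psi(X_0)$ of every partition of $X_0$ into blocks lies in $T^+$. By (b) and \eqref{lip},
\begin{equation}\label{light}
\text{splitting off a light block does not change an excess of size $O_\ell(\lambda)$.}
\end{equation}

\medskip\noindent{\bf Claim D:} {\it There is a shortest factorization of $B$ in which every atom has $O_\ell(1)$ special terms, and which consists of groups of $n$ atoms and a rest of $O_\ell(1)$ atoms, with the following properties. The special part $X$ of an atom in a group satisfies $\|x(X)-u\|=O_\ell(1)$. The special part $X_*$ of the rest satisfies $\w(x(X_*))=O_\ell(\lambda)$.}

\smallskip
Call a nonempty block $X'$ \emph{narrow} if $|X'|\le n|Q|$ and $\|x(X')\|\le(1-n^{-2})|I|$. Any $n|Q|$ special terms contain $n$ disjoint nonempty blocks. By Lemma \ref{known}.6, applied to their partial sums, they contain a narrow block.

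We describe an exchange. Let a factorization of some $BU^k$ have length at most $N+k+\Theta$. Let $W$ be a subproduct which is factored with maximal length, and let $X'\mid W$ be narrow with $x=x(X')\ne0$. Choose a plain $T\mid U$ with $\sigma(T)=\sigma(X')$. Using a further copy of $U$, replace $W\cdot U$ by
\[
(WX'^{-1}T)\cdot(UT^{-1}X'),
\]
both factored with maximal length. Let $T'$ be the shortest word in the $e_i$ with sum $x$. Then $TT'$ divides $U^{n+1}$ and is a product of $\|x\|$ unit atoms. By (a) and Lemma \ref{known}.5, $\max\Ls(WTT')=\max\Ls(W)+\|x\|$. Since $WTT'=(WX'^{-1}T)(X'T')$ and $\max\Ls(UT^{-1}X')\le|X'|$, the exchange increases the length by at most $\|x\|+|X'|$. By (a), the new length again exceeds the minimum by at most $\Theta$.

Start with a shortest factorization containing the adjoined copies of $U$. If an atom has more than $n|Q|+|U_*|$ special terms and contains a light narrow block, perform the exchange. By (a), the result is again a shortest factorization. The number of special terms in such atoms decreases, so the process ends before the copies of $U$ are used up. Fix the resulting factorization.

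Let $W=XY$ be one of its atoms, and put $\delta(W)=\w(u-x(X))$. We show that
\begin{equation}\label{size}
|X|=O_\ell(1)+O(\delta(W)/\lambda).
\end{equation}
If $|X|>n|Q|+|U_*|$, write $X=X_1\cdots X_tX'$ with narrow blocks $X_j$ and $1\le|X'|\le n|Q|$. No $X_j$ is light. Exchange them successively, using new copies of $U$. This turns $W$ into $X'YT_1\cdots T_t$, whose maximal length is at most $\Theta+1$. By \eqref{some}, this length is at least $\sum\ks(T_j)-\delta(W)$. Each $\ks(T_j)$ is at least $\gamma/(2n^2)$, so \eqref{size} follows.

Call $W$ \emph{good} if $\delta(W)\le\gamma/(4n)$. In this case let $x=x(X)$ and $j\in[0,n-1]$. The lengths of $U^{j+1}$ and $WU^j$ given by \eqref{some} differ by
\[
\delta(W)+\w(x+ju)-\w(u+ju)+O_\ell(1).
\]
This has absolute value less than $\gamma$, so it is zero by (a). Averaging over $j$ with \eqref{w} gives $\delta(W)=O_\ell(1)$.

Arrange the good atoms in groups of $n$, and let all remaining atoms form the rest. If $XY$ is the product of a group, then $X$ is light, because $nu=0$. Also $\ks(Y)-\Psi(X)=n\rho+O_\ell(1)$. For $J=n|X|$, the sequences $XYU^J$ and $U^{n+J}$ have the lengths $\ks(Y)-\Psi(X)+J\rho$ and $(n+J)\rho$. So (a) gives $\ks(Y)-\Psi(X)=n\rho$.

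Split off all groups by \eqref{light}, and use $\max\Ls(B)=N\rho+O_\ell(\lambda)$. Writing $X_W$ for the special part of $W$, we obtain
\[
\w(x(X_*))+\sum_{W\text{ in the rest}}\big(\delta(W)-|X_W|-O(1)\big)\le O_\ell(\lambda).
\]
The rest contains fewer than $n$ good atoms. By \eqref{size}, every other summand is at least $\gamma/(8n)$. Claim D follows.

\medskip\noindent{\bf Claim E:} {\it There are $O_\ell(1)$ representatives such that each special term $h$ of $B$ has a representative $h'$ with $h-h'\in E$ and $\|h-h'\|=O_\ell(1)$.}

\smallskip
Call $h,h'$ \emph{close} if $h-h'\in E$ and $\|h-h'\|\le C_\ell$, where $C_\ell$ is a large constant. It suffices to bound the size of a family of pairwise non-close terms from distinct good atoms.

The subsequence sums of the plain part of a good atom contain a subgroup of index $O_\ell(1)$ in $G'$. So, among sufficiently many terms $h$ of the family (a number $O_\ell(1)$), there are $n+1$ for which plain subsequences $T_h$ of their atoms make $h+\sigma(T_h)$ the same. By Lemma \ref{known}.6, two of them have a difference $y=h-h'\in E$ with $\|y\|\le(1-n^{-2})|I|$. Interchange $hT_h$ and $h'T_{h'}$ in the two atoms. By \eqref{some} and \eqref{w}, the product of these atoms has a length
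\[
2\w(u)-\w(u+y)-\w(u-y)+O_\ell(1)=\|y\|+O_\ell(1).
\]
This exceeds $2$ if $C_\ell$ is large, and so it exceeds $2+\gamma$ by (a). Now refactor disjoint pairs one after another. No single step can cross the gap in (a), so there are at most $\Theta/\gamma$ such pairs. Claim E follows.

\medskip\noindent{\bf Claim F:} {\it There is a product $B_1=\Omega Y_1$ of $O_\ell(1)$ atoms of the factorization, with special part $\Omega$, having the following property. For every $P\in Z\setminus\{\emptyset,S\}$ there is a partition $\pi_P$ of $\Omega$ into blocks with $\sum\Psi(X_b)=\Psi(\Omega)+t_P$, in which at least two blocks are not light and satisfy $\w(x(X_b))=O_\ell(\lambda)$.}

\smallskip
Take a factorization of $B$ of length $\max\Ls(B)-t_P$. Multiply its factors by pure powers $e_i^{q_i}$, one at a time. The maximal length of the product minus the sum of the maximal lengths of the factors lies in $T^+$, and it changes by at most $n$ at each step. So it remains equal to $t_P$. Thus some partition of $X_0$ has excess $t_P$.

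Any $n$ terms with the same representative form a light block. By \eqref{light}, we may therefore assume that all blocks have length $O_\ell(1)$. Call the multiset of representatives of a block its \emph{type}; there are $O_\ell(1)$ types. Merging $n$ non-light blocks of the same type gives a block with $\|x\|=O_\ell(1)$, and this lowers the excess by at least $\gamma/(2n)$. So there are $O_\ell(1)$ non-light blocks. Let $X^P$ be their product.

By \eqref{light}, the partition into $X^P$ and the light blocks has excess $0$. Hence the non-light blocks satisfy $\sum\Psi(X_b)=\Psi(X^P)+t_P$, and there are at least two of them.

Next replace all terms by their representatives. This changes $x(X)$, for a block of length $O_\ell(1)$, in $O_\ell(1)$ coordinates. After the replacement, $x(X^P)-x(X_*)$ is an integer combination of the values of $x$ at the groups and at the light blocks. There are only $O_\ell(1)$ such values, each with $O_\ell(\lambda)$ nonzero coordinates. So $\w(x(X^P))=O_\ell(\lambda)$ for the original terms, and the same bound follows for each non-light block.

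Let $B_1$ consist of the rest and of all groups which meet some $X^P$. The partition of $X_0$ into $X^P$ and its complement has excess $0$, by subadditivity. Splitting off the groups outside $B_1$, both from this partition and from the trivial one, gives $\Psi(X^P)+\Psi(\Omega\setminus X^P)=\Psi(\Omega)$. So we may take for $\pi_P$ the non-light blocks together with $\Omega\setminus X^P$. This proves Claim F.

\medskip\noindent{\bf Step 4: Decoding.}
By \eqref{inC} and \eqref{some}, $\w(ju)\approx0$ for all $j$. Let $\pi=(X_1,\ldots,X_t)$ be a partition of $\Omega$ into blocks, and let $\mathbf j\in[0,n-1]^t$. Partition the special part of $B_1U^{n(t+1)}$ into the blocks $X_bU_*^{j_b}$ and a power of $U_*$. Complete each block by copies of the $e_i$, and factor. Comparison with \eqref{length} gives a unique configuration $v(\pi,\mathbf j)$ with
\begin{equation}\label{conf}
\sum_b\w(x(X_b)+j_bu)\approx\ks(Y_1)+\langle v(\pi,\mathbf j)-v_{S,1}\rangle.
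\end{equation}
Write $v(\pi)=v(\pi,\mathbf0)$. Changing one $j_b$ at a time and using \eqref{decode}, we obtain
\[
v(\pi,\mathbf j)=v(\pi)+\sum_bD_{X_b}(j_b),\qquad\text{where }\langle D_X(j)\rangle\approx\w(x(X)+ju)-\w(x(X)).
\]
Here $D_X(j)$ depends only on $X$ and $j$. By the last identity in \eqref{w} and by \eqref{decode}, the average $\bar v=\frac1n\sum_jv(\pi,(j,\ldots,j))$ does not depend on $\pi$.

Call $X$ \emph{active} if some $D_X(j)$ is nonzero. If $X$ is not active, averaging gives $\w(x(X))\approx0$. By \eqref{dich}, the two distinguished blocks of $\pi_P$ are therefore active.

Let $\pi_0$ be the trivial partition. Claim F and \eqref{decode} give
\[
v(\pi_P)-v(\pi_0)=v_{P,0}+v_{\overline P,0}-v_{S,0}.
\]
So one of these two configurations has the single part $S$, and the other has the parts $P,\overline P$. As $\pi_0$ does not depend on $P$, the parts of $v(\pi_P)$ are $P$ and $\overline P$.

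It remains to construct a map $\theta$ as in Lemma \ref{blocks}.2. Then $F$ is a subquotient of $G'$, and hence is isomorphic to a subgroup of $G'$.

\medskip\noindent{\bf Case 1:} $m>2$.
Then $q\ge3$. So an equation $a+d=b+c$ in $\{0,\tau_0,\ldots,\tau_{q-1}\}$ forces $a=b$ or $a=c$. Consequently, in any partition, each projection $v(\pi)^P$ can be changed by at most one block.

Let $\alpha(X)$ be the union of all $P$ with $D_X(j)^P\ne0$ for some $j$. For any two configurations, the sets at which their projections differ have the same union as those parts of the first configuration at which they differ. Hence $\alpha(X_b)$ is the union of the parts of $v(\pi)$ changed by $X_b$. So the sets $\alpha(X_b)$ lie in $Z$ and are pairwise disjoint.

The two active blocks of $\pi_P$ thus have $\alpha=P$ and $\alpha=\overline P$, and the other blocks are not active. Therefore $\bar v^{P'}\ne0$ is possible only if $P'\subset P$ or $P'\subset\overline P$. Every nonempty $P'\in Z$ has at least two elements, and some $P\in Z$ separates them. So all projections of $\bar v$ vanish. Hence every part of every $v(\pi)$ is changed by some block, and $\theta(X)=1_{\alpha(X)}$ has the required properties.

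\medskip\noindent{\bf Case 2:} $m=2$.
Now $2E=0$ and $\tau_1=-\tau_0$. We identify the projections of configurations with $0,\pm1$. With $a(X)=-D_X(1)/2$ we have $v(\pi,\mathbf j)=\bar v+\sum(-1)^{j_b}a(X_b)$.

As $\bar v$ is the mean of two configurations, it has at most $2|S|$ nonzero projections. Choose $P\in Z\setminus\{\emptyset,S\}$ with $\bar v^P=\bar v^{\overline P}=0$. The configuration $2\bar v-v(\pi_P)$ then has the parts $P$ and $\overline P$. So all projections of $\bar v$ vanish.

Fix a partition and a nonempty set $P$. The numbers $a(X_b)^P$ lie in $\frac12\Z$, and all their signed sums lie in $\{0,\pm1\}$. So either all are zero, or exactly one is nonzero and equals $\pm1$, or exactly two are nonzero and equal $\pm\frac12$. Call $P$ \emph{shared} if the last case occurs for some partition. Put
\[
\theta(X)=\sum_P\big(a(X)^P\big)^2\,1_P.
\]
Averaging the identity $\sum_P(v^P)^21_P=1_S$ over all signs gives $\sum_b\theta(X_b)=1_S$. If $\theta(X)$ has entries $0$ and $1$ only, then no $a(X)^P$ equals $\pm\frac12$, since the complement of $X$ would also contribute on $P$. So $\theta(X)$ is then the indicator vector of a set in $Z$. If neither $P$ nor $\overline P$ is shared, the two active blocks of $\pi_P$ have $\theta=1_P$ and $\theta=1_{\overline P}$. It therefore suffices to show that there are only $|S|^{O(1)}$ shared sets.

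Suppose that $X'$ is not active. Changing its value of $j_b$ does not change the configuration. As $\mathcal C=R\N_0$, it changes the length used for \eqref{conf} by a multiple of $R$. Up to sign and $O_\ell(1)$, this change equals $\|x(X')\|$ or $\|x(X')\|-|I|$. So $x(X')$ differs from $0$ or from $u$ in $O_\ell(1)$ coordinates. Since $\langle D_X(1)\rangle\approx\w(u)-\|x(X)\|$, it follows that $a(XX')=\pm a(X)$ for every block $X$ disjoint from $X'$.

A maximal disjoint family of active minimal blocks covers at most $4|S||Q|$ terms. Blocks avoiding these terms have $\theta=0$, so they are not active. By Lemma \ref{blocks}.1, the vector $a(X)$ is determined up to sign by the intersection of $X$ with a fixed set of $O(|S|)$ terms. Minimal blocks have length at most $|Q|$. So they give $|S|^{O(1)}$ vectors $a(X)$, each with at most $4|S|$ nonzero projections.

Finally, suppose that $a(X)^P=\pm\frac12$. Refine $X$ into minimal blocks, keeping its complement fixed. Then one of these minimal blocks has projection $\pm\frac12$ at $P$. Hence there are $|S|^{O(1)}$ shared sets, as required.
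\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\mathcal L(G)=\mathcal L(G')$ by the definition of transfer Krull monoids. If the theorem fails for some exponent, then there is a sequence of non-isomorphic pairs $(G,G')$ as in Section \ref{s4}. By Propositions \ref{exponent} and \ref{large}, we may assume that $G'$ has bounded exponent, that the same ranks $\rs_q$ tend to infinity for both groups, and that $\rs_q(G)=\rs_q(G')$ for $q\mid m$.

For $q\nmid m$, Proposition \ref{small} gives $\rs_q(G)=\rs_q(F)\le\rs_q(G')$. The reverse inequality holds by symmetry. So $G\cong G'$ for large $r$, a contradiction.
\end{proof}

\section{Concluding remarks and a conjecture}

Theorem \ref{main} does not settle Conjecture \ref{conj} in full, and our proof gives no explicit value of $r_0(n)$. The encoding in Section \ref{s5} needs a rank far larger than $|F|$. So groups whose rank is comparable to their exponent require a different argument.

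Let $\mathsf K(G,d)$ be the largest cross number of an atom over a non-half-factorial set $G_0\subset G$ with $d\mid\min\Delta(G_0)$, as in \cite{Zh2}. Proposition \ref{bound} suggests that the standard atoms are extremal.

\begin{conjecture}
If $\exp(G)\le d\le\rs(G)-1$, then
\[
\mathsf K(G,d)=1+d\sum_{q\mid\exp(G)}\frac{p-1}q\left\lfloor\frac{\rs_q(G)-1}d\right\rfloor .
\]
\end{conjecture}

The lower bound follows from \eqref{std}, with all $d_q$ divisible by $d$. For $d=\rs(G)-1$, equality is \cite[Theorem 3.1]{Zh3}.

\begin{thebibliography}{99}

\bibitem{De} P. Delsarte, \emph{Four fundamental parameters of a code and their combinatorial significance}, Information and Control \textbf{23} (1973), 407--438.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{Ge} A. Geroldinger, \emph{Sets of lengths}, Amer. Math. Monthly \textbf{123} (2016), 960--988.

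\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GS} A. Geroldinger and W. A. Schmid, \emph{A characterization of class groups via sets of lengths}, J. Korean Math. Soc. \textbf{56} (2019), 869--915.

\bibitem{GZ} A. Geroldinger and Q. Zhong, \emph{A characterization of class groups via sets of lengths II}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 327--346.

\bibitem{Ol} J. E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Wa} H. N. Ward, \emph{A bound for divisible codes}, IEEE Trans. Inform. Theory \textbf{38} (1992), 191--194.

\bibitem{Zh1} Q. Zhong, \emph{Sets of minimal distances and characterizations of class groups of Krull monoids}, arXiv:1606.08039.

\bibitem{Zh2} Q. Zhong, \emph{A characterization of finite abelian groups via sets of lengths in transfer Krull monoids}, arXiv:1711.05437.

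\bibitem{Zh3} Q. Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
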